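\documentclass[11pt]{scrartcl}
\usepackage[a4paper, total={16cm, 24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Selecting Representative Agents by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\begin{center}
	\textbf{\textsf{Abstract}} \smallskip
\end{center}
Proportionally fair clustering asks for $k$ centers in a metric space such that no large group of agents would be much better served by one other center. Cookson, Deltl, and Oh recently proved that if every agent location is a feasible center, then some set of at most $k$ agents is in the $2$-Droop core. The factor $2$ is best possible. Their proof obtains a fractional clustering from Scarf's theorem and rounds it. We give a short, self-contained proof of the full theorem. Partition the $n$ agents into $\lfloor n/(k+1)\rfloor+1$ classes so that agents in the same class are, lexicographically, as far apart as possible. By the pigeonhole principle and one triangle inequality, a smallest class is in the $2$-Droop core.
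\end{abstract}

\section{Introduction}

Suppose that a set $N$ of $n$ agents and a set $C$ of feasible centers lie in a metric space, and that each agent wants a center nearby. If only $k$ centers can be selected, proportionality suggests that any $n/k$ agents have a claim to one of them. \citet{Chen2019} made this precise with the notion now called the \emph{$\alpha$-core}: no group of this size should be able to name a center that shortens the distance of every member by a factor of more than $\alpha$. The more demanding \emph{$\alpha$-Droop core} grants the same claim to every group of more than $n/(k+1)$ agents.

For arbitrary $C$, the best factor that can be guaranteed is at most $1+\sqrt2$ \citep{Chen2019} and at least $2.1508$ \citep{CDOlower}. When representatives are drawn from the population itself, or may be placed anywhere in the space, we have $N\subseteq C$. For this case, \citet{CDO} proved that the factor $2$ can always be achieved, matching the known lower bound.

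Their proof defines a cooperative game on fractional clusterings, verifies that it is closed and balanced, and applies the theorem of \citet{Scarf1967} to obtain a core point. This point is then rounded greedily, and a further argument handles infinite $C$.

\subsection{Our Contributions}

We give an elementary proof of their theorem.

\begin{theorem}[\citealp{CDO}]\label{thm:main}
If a clustering instance satisfies $N\subseteq C$, then its $2$-Droop core contains a clustering $X\subseteq N$.
\end{theorem}

As in the original statement, $k$ is arbitrary, $C$ may be infinite, and agents may share locations or carry weights.

Let $q$ be the size of a smallest group that may deviate. The idea is to split the whole population into $q$ classes, each spread out over the space, and to select a smallest class. A deviating group avoids the selected class, so two of its members lie in the same class. Because the classes are spread out, these two agents are too far apart to deviate to a common center.

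The proof consists of this observation and a one-step exchange argument that provides the partition. It uses no external result, no fixed-point or duality argument, and no fractional solution or rounding. The construction never inspects $C$, so infinite $C$ needs no separate treatment. The proof and this text were produced by the AI model Claude.

\subsection{Related Work}

The closest work is that of \citet{CDO}, which contains the only previous proof of Theorem~\ref{thm:main} that we know of. They also report a proof by linear programming for $k=1$. Earlier, \citet{MichaShah2020} obtained the $2$-core in Euclidean spaces using the Greedy Capture algorithm of \citet{Chen2019}.

The case $k=1$ is the $\beta$-plurality problem of \citet{Aronov2021}, as \citet{KellerhalsPeters2025} pointed out. For this case, \citet{Filtser2024} showed that no factor below $2$ can be guaranteed. \citet{CDOlower} transfer this lower bound to the ordinary core with $N=C$, and credit a similar result to Trinh.

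The partitions we use are not new. They are the stable colorings that \citet{KoRubenstein2005} use to place replicated resources in a network, where each node picks a color so as to be as far as possible from other nodes of that color. They also arise as equilibria of selfish replication games \citep{Gopalakrishnan2012}. The existence proof, which we include in full, is a lexicographic form of the classical argument that moves one vertex of a graph to reduce the number of edges inside the classes of a partition \citep{Lovasz1966}. Our contribution is the observation that, when the number of classes equals the quota, such a partition yields Theorem~\ref{thm:main} directly.

\section{Preliminaries}

\paragraph{Clustering instances.}
An instance $(N,C,d,k)$ has a set $N$ of $n\ge1$ agents, a possibly infinite set $C$ of centers, a pseudometric $d$ on $N\cup C$, and an integer $k\ge 1$. Distinct agents may be at distance $0$. A \emph{clustering} is a nonempty set $X\subseteq C$ of at most $k$ centers. For any nonempty finite set $X\subseteq N\cup C$, we write $\ell_i(X)=\min_{x\in X}d(i,x)$ for the \emph{loss} of agent $i$.

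\paragraph{The (Droop) core.}
Fix $\alpha\ge1$. A group $S\subseteq N$ and a center $c\in C$ form a \emph{blocking pair} for $X$ if $|S|>n/(k+1)$ and
\[
	\alpha\cdot d(i,c)<\ell_i(X)\quad\text{for every } i\in S.
\]
The \emph{$\alpha$-Droop core} consists of the clusterings with no blocking pair. Requiring $|S|\ge n/k$ instead defines the \emph{$\alpha$-core}, which contains the $\alpha$-Droop core.

\paragraph{Weights.}
\citet{CDO} also allow positive rational weights $w(i)$ that sum to $1$, in which case a group may deviate if its weight exceeds $1/(k+1)$. As they note, this is no more general. Take a common denominator $M$ and replace each agent $i$ by $Mw(i)$ copies at the same location. Replacing selected copies by their originals changes no loss and does not enlarge a clustering, and a group of weight greater than $1/(k+1)$ has more than $M/(k+1)$ copies. It therefore suffices to treat unweighted instances.

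\section{A 2-Droop Core Clustering from a Partition}

Given a partition of $N$, we call two distinct agents \emph{classmates} if they belong to the same class. We use a partition in which each agent is at least as close to every class as to any of her classmates.

\begin{lemma}\label{lem:partition}
For every integer $q$ with $1\le q\le n$, there is a partition of $N$ into $q$ nonempty classes such that
\[
	\ell_i(X)\le d(i,j)\quad\text{for every class $X$ and all classmates $i,j$.}
\]
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=\lfloor n/(k+1)\rfloor+1$, so that $n/(k+1)<q\le n$. Take the partition from Lemma~\ref{lem:partition}, and let $X$ be a smallest class. Then $1\le|X|\le n/q<k+1$ and $X\subseteq N\subseteq C$, so $X$ is a clustering.

Suppose that $(S,c)$ is a blocking pair for $X$ with $\alpha=2$. Then $|S|\ge q$. Agents in $X$ have loss $0$ and cannot belong to $S$, so $S$ is covered by the other $q-1$ classes. By the pigeonhole principle, $S$ contains two classmates $i$ and $j$. The triangle inequality, the blocking condition, and Lemma~\ref{lem:partition} give, in this order,
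\[
	2d(i,j)\;\le\;2d(i,c)+2d(j,c)\;<\;\ell_i(X)+\ell_j(X)\;\le\;2d(i,j),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $r_1<\dots<r_m$ be the distances that occur between distinct agents. For a partition of $N$ into $q$ nonempty classes, let $a_t$ be the number of unordered pairs of classmates at distance $r_t$. Among these finitely many partitions, choose one for which $(a_1,\dots,a_m)$ is lexicographically smallest.

Suppose that $\ell_i(X)>d(i,j)=r_t$ for some class $X$ and classmates $i,j$. Then $i\notin X$. Move $i$ into $X$. Her old class stays nonempty, since it contains $j$. The move separates the pair $\{i,j\}$, and every new pair of classmates is at distance at least $\ell_i(X)>r_t$. Hence $a_t$ decreases and none of $a_1,\dots,a_{t-1}$ increases, contradicting the choice of the partition.
\end{proof}

\section{Discussion}

\paragraph{Sortition.}
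In the model of \citet{EbadianMicha2025}, we have $N=C$ and seek a random clustering that contains each agent with probability $k/n$. \citet{CDO} raise the question of whether every outcome can be in the $2$-core. Our argument shows that no group of $q$ agents can deviate by a factor of more than $2$ from \emph{any} class of the partition. If $k$ divides $n$ and $q=n/k$, a uniformly random class therefore meets both requirements, except that its size is $k$ only in expectation.

This exception cannot be removed. Let $k=2$ and take a star with three edges of length $3$. Place four agents at the hub, three at each leaf, and one on each edge at distance $1$ from the hub, so that $n=16$. The seven agents not at a leaf are each selected with probability $1/8$, so some outcome contains none of them. In that outcome, some leaf has no selected agent. The $8=n/k$ agents on the edge to this leaf, including its endpoints, have losses $3$, $4$, and $6$ according to their position. Their distances to the agent in the interior of the edge are $1$, $0$, and $2$, respectively. Thus this outcome is not in the $\alpha$-core for any $\alpha<3$.

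\paragraph{The role of $N\subseteq C$.}
The partition in Lemma~\ref{lem:partition} depends only on how the distances between agents compare with one another. This ordinal information is thus enough to select a clustering in the $2$-Droop core. The assumption $N\subseteq C$ enters once, to make the selected class a feasible set of centers. The proof does not narrow the gap between $2.1508$ and $1+\sqrt2$ for arbitrary $C$.

\paragraph{Computation.}
The proof of Lemma~\ref{lem:partition} needs only a partition that cannot be improved by moving a single agent. Reading $(a_1,\dots,a_m)$ as the digits of a number in base $n^2$ gives an objective with polynomially many bits. For unweighted instances with $N\subseteq C$, finding a clustering in the $2$-Droop core therefore reduces to a problem in the local search class PLS \citep{JPY1988}. We do not have a polynomial bound on the number of moves, so the question of \citet{CDO} about polynomial-time computation remains open.

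\end{document}
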